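\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}\def\Q{\mathbb{Q}}\def\F{\mathbb{F}}
\def\e{\varepsilon}\def\G{\Gamma}\def\s{\sigma}\def\vp{\varphi}
\def\A{\mathbf{A}}\def\RR{\mathcal{R}}\def\OO{\mathcal{O}}\def\I{\mathcal{I}}
\def\fg{\mathfrak{g}}\def\fb{\mathfrak{b}}\def\m{\mathfrak{m}}
\def\p{\mathfrak{p}}\def\q{\mathfrak{q}}
\def\GL{\mathrm{GL}}\def\St{\mathrm{St}}
\def\inv{\operatorname{inv}}\def\rec{\operatorname{rec}}
\def\Hom{\operatorname{Hom}}\def\Spec{\operatorname{Spec}}
\def\sm#1#2#3#4{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[Ramanujan congruences modulo every odd prime]
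{Ramanujan congruences for newforms of square-free level, modulo every odd prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every even weight $k\ge4$, square-free level, system of Atkin-Lehner signs and odd prime $\ell$, we decide whether the corresponding Eisenstein series is congruent modulo $\ell$ to a newform. The evident necessary conditions are sufficient unless $\ell$ divides the denominator of $B_k$. At those primes there is a further obstruction, which we determine exactly in terms of an alternating matrix attached to the level. In particular, the Eisenstein case of a conjecture of Gaba and Popa is true for $\ell\ne k+1$ and false for $\ell=k+1$. The proof uses ordinary families of Galois representations and a relation between local deformation equations that comes from global reciprocity.
\end{abstract}
\maketitle

\section{Introduction}

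For even $k\ge4$ write $E_k=-\frac{B_k}{2k}+\sum_{n\ge1}\s_{k-1}(n)e^{2\pi inz}$. If a prime $\ell$ divides the numerator of $B_k/2k$, then $E_k$ is congruent to a cuspidal eigenform of level one modulo a prime above $\ell$ \cite{DG}. The first instance is Ramanujan's congruence modulo $691$.

Now let $N>1$ be square-free, with $r$ prime factors, and let $\e$ be a multiplicative function from the divisors of $N$ to $\{\pm1\}$. The series
\[E_{k,N}^{(\e)}(z)=\sum_{d|N}\e(d)d^{k/2}E_k(dz)\]
has Atkin-Lehner eigenvalue $\e(p)$ at each $p|N$. Let $S_k^{(\e)}(N)$ be the space of cusp forms for $\G_0(N)$ with these eigenvalues. We ask for a newform $f\in S_k^{(\e)}(N)$ and a prime ideal $\I$ above $\ell$ such that
\begin{equation}\label{cong}
f\equiv E_{k,N}^{(\e)}\pmod\I
\end{equation}
in all coefficients, the constant term included. Such a newform has $a_p(f)=-\e(p)p^{k/2-1}$ for $p|N$. Comparing the coefficients of index $p$ and $0$ gives the necessary conditions
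\begin{align}
&\ell\mid(p^{k/2}+\e(p))(p^{k/2-1}+\e(p))\quad\text{for all }p|N,\label{c1}\\
&\ell\text{ divides the numerator of }\frac{B_k}{2k}\prod_{p|N}(p^{k/2}+\e(p)).\label{c2}
\end{align}

For prime $N$, Gaba and Popa \cite[Thm.~1]{GP} proved that these conditions suffice if $\ell>k+1$, under an additional hypothesis on Bernoulli numbers. This refined results without signs in \cite{BM,DF}. They conjectured that the conditions suffice for all square-free $N$ when $\ell>k-2$ and $\ell\nmid6N$. Kumar, Kumari, Moree and Singh \cite{KKMS} treated further cases of prime level, including $\ell=k\pm1\ge5$ when $N\not\equiv-1\pmod\ell$. For composite $N$, Deo \cite{De} proved many cases of the unsigned version of the conjecture, due to Billerey and Menares \cite[Conj.~3.2]{BM}, and Kumar and Mishra \cite{KM} proved cases of the signed version with $r=2$. These results for composite level assume, among other things, that $\ell\nmid\vp(N)$ and $(\ell-1)\nmid k$.

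We answer the question for all odd $\ell$. In \S\ref{s.matrix} we define an alternating matrix $\A_N$ of size $r+1$ over $\Z_\ell$, independent of $k$ and $\e$. Its first row is made of the numbers $\ell^{-1}\log_\ell(p^{\,p-1})$ for $p|N$, and its other entries are values of a pairing between the primes dividing $N$. Call $(k,N,\e,\ell)$ \emph{exceptional} if all of the following hold:
\begin{itemize}
\item[(E1)] $(\ell-1)\mid k$, and $\ell\mid p^{k/2}+\e(p)$ for every $p|N$;
\item[(E2)] either $r=3$, or $r\ge5$ is odd and $\ell\nmid\vp(N)$;
\item[(E3)] $\A_N$ is invertible modulo $\ell$.
\end{itemize}

\begin{thm}\label{T1}
Let $k\ge4$ be even, $N>1$ square-free, $\e$ a system of signs, and $\ell$ an odd prime. There are a newform $f\in S_k^{(\e)}(N)$ and a prime $\I$ above $\ell$ satisfying \eqref{cong} if and only if \eqref{c1} and \eqref{c2} hold and $(k,N,\e,\ell)$ is not exceptional.
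\end{thm}

In prime level this removes the auxiliary hypotheses of \cite{GP,KKMS} for odd $\ell$. When $(\ell-1)\nmid k$ there are no exceptions, so the theorem gives the Eisenstein case of the conjecture of \cite{GP} for $\ell\ne k+1$, and with it the newforms predicted in \cite{BM}. Most of our work concerns the primes with $(\ell-1)\mid k$, that is, those dividing the denominator of $B_k$. For them (E1) determines $\e$, and it implies \eqref{c1} and \eqref{c2} when $r\ge2$. The exceptions turn out to be frequent.

\begin{thm}\label{T2}
Let $\ell$ be an odd prime. Let $Np$ be square-free, with $p$ prime and no prime factor $\equiv0,1\pmod\ell$, and assume that $\A_N$ is invertible modulo $\ell$. Among the primes $q\not\equiv1\pmod\ell$, those for which $\A_{Npq}$ is invertible modulo $\ell$ have relative density $1-1/\ell$.

Consequently, if $(\ell-1)\mid k$ and $r\ge3$ is odd, there are infinitely many pairs $(N,\e)$, with $N$ having $r$ prime factors, that satisfy \eqref{c1} and \eqref{c2} but admit no congruence \eqref{cong}.
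\end{thm}

Thus the conjecture of \cite{GP} fails whenever $\ell=k+1$. One counterexample is $k=4$, $\ell=5$, $N=66$ (Example~\ref{ex1}).

The proofs take place in a ring $R_N$ of ordinary pseudo-deformations of Steinberg type at the primes dividing $N$. By theorems of Pan \cite{Pa} and Skinner-Wiles \cite{SW}, the newform exists as soon as the reducibility ideal $J_N\subset R_N$ is not nilpotent. The use of these two theorems for Eisenstein level raising is due to Deo \cite{De}, and the principle of combining finiteness with a lower bound on dimension goes back to \cite{Bo,KW}. We need no hypotheses on Selmer groups modulo $\ell$, because we start from reducible points of characteristic zero and then raise the level at irreducible points. This is done in Section~\ref{S2}. Theorems~\ref{T1} and~\ref{T2} are proved in Section~\ref{S3}, with the following result taken for granted.

\begin{thm}\label{T3}
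Assume \emph{(E1)} and $r\ge2$. Then $J_N$ is nilpotent if and only if \emph{(E2)} and \emph{(E3)} hold.
\end{thm}

Its proof occupies Section~\ref{S4}. Under (E1) the usual dimension count falls short by one. Global reciprocity supplies a relation between the local equations, and this relation is the source of the alternating structure and of the parity condition.

Obstructions of power residue type are known in weight two, by work of Ribet and Yoo \cite{Yo}; see also \cite{WW}. We do not treat the prime $\ell=2$, which has exceptions of its own (Example~\ref{ex3}), nor the part of the conjecture of \cite{GP} about residually irreducible cusp forms.

\section{Ordinary families and the matrix $\A_N$}\label{S2}

We fix notation in \S\ref{s.coh} and define the rings $R_M$ in \S\ref{s.ring}. We relate them to newforms in \S\ref{s.fam}, raise the level in \S\ref{s.raise}, and construct $\A_N$ in \S\ref{s.matrix}. Throughout, $\ell$ is odd and \eqref{c1} holds. In particular $\ell\nmid N$.

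\subsection{Galois cohomology}\label{s.coh}
For $M|N$, let $\G_M$ be the Galois group of the maximal extension of $\Q$ unramified outside $M\ell\infty$. Let $\chi$ be the $\ell$-adic cyclotomic character and $\omega$ its reduction. We write $G_v\supset I_v$ for the local Galois and inertia groups. For $p\ne\ell$, let $F_p\in G_p$ be an arithmetic Frobenius, and let $\tau_p\in I_p$ be an element on which the Kummer cocycle of $p$ takes the value $1$.

Fix $g_0\in I_\ell$ with $\omega(g_0)=-1$. For a character whose value at $g_0$ reduces to $-1$, every class in $H^1$ contains a unique cocycle vanishing at $g_0$. We call such cocycles \emph{normalized}. Cohomology is continuous, and $h^i$, $z^1$ denote the dimensions of $H^i$ and of the space of $1$-cocycles. Poitou-Tate duality and the Euler characteristic formulas extend to coefficients in local fields by passage to the limit.

\begin{lemma}\label{L.coh}
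\emph{(i)} Let $\psi$ be an even character of finite order, unramified outside $\ell$, with values in a finite extension $K$ of $\Q_\ell$. Then $H^i(\G_M,K(\psi^{-1}\chi^2))=0$ for all $i$. The space $H^1(\G_M,K(\psi\chi^{-1}))$ has dimension one and injects into $H^1(G_\ell,K(\psi\chi^{-1}))$.

\emph{(ii)} The module $H^1(\G_1,\Z_\ell(-1))$ is free of rank one, and a generator reduces to a basis of $H^1(\G_1,\F_\ell(-1))$.

\emph{(iii)} If $\ell\nmid\vp(M)$, then $H^2(\G_M,\F_\ell)=H^2(\G_M,\Z_\ell)=0$.
\end{lemma}

\begin{proof}
For a ring of $S$-integers $O$ containing $1/\ell$, one has $H^2(O,\Z_\ell(2))\simeq K_2(O)\otimes\Z_\ell$ \cite{Ta}, and this group is finite \cite{Ga}. Together with the Euler characteristic formula, this gives the vanishing in (i). By duality, $H^1(\G_M,K(\psi\chi^{-1}))$ is then the sum of the local $H^1$. These are zero at $p|M$ and of dimension one at $\ell$.

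If $\ell>3$, the same argument applies to $\F_\ell(2)$ and $\G_1$, because $K_2(\Z[1/\ell])\otimes\Z_\ell=0$. It gives $h^1(\G_1,\F_\ell(-1))=1$. If $\ell=3$, this $H^1$ is spanned by the Kummer class of $3$. Since $H^1(\G_1,\Z_\ell(-1))$ is torsion-free of rank one, (ii) follows. For (iii), use $h^1(\G_M,\F_\ell)=1$ and the Euler characteristic.
\end{proof}

Fix a normalized cocycle $\beta$ generating $H^1(\G_1,\Z_\ell(-1))$, and put
\[b_0=\beta\chi,\qquad\rho_0=\sm1{b_0}0\chi .\]
The representation $\rho_0$ is unramified outside $\ell$ and is not split modulo $\ell$.

\subsection{Pseudo-deformation rings}\label{s.ring}
For $p|N$, let $\delta_p$ be the unramified character of $G_p$ with $\delta_p(F_p)=-\e(p)$. Consider a continuous representation $\rho=\sm abcd$ of $\G_M$ over a complete Noetherian local $\Z_\ell$-algebra with finite residue field. We call it \emph{admissible} if $\det\rho=\chi$, the entries $a,d$ reduce to $\omega^{k/2},\omega^{1-k/2}$, the matrix $\rho(g_0)$ is diagonal, $c$ vanishes on $G_\ell$, and
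\begin{equation}\label{St}
(\rho(\s)-\delta_p\chi(\s))(\rho(\tau)-\delta_p(\tau))=0\qquad(\s,\tau\in G_p,\ p|M).
\end{equation}
This form of the Steinberg condition is the one used in \cite{WW}. Over a field it says that $\rho|_{G_p}$ has a stable line with character $\delta_p\chi$.

Let $T$ be the universal deformation with determinant $\chi$ of the pseudo-character $\omega^{k/2}+\omega^{1-k/2}$ of $\G_M$. The characteristic polynomial of $g_0$ has roots $\mu_1\equiv\omega^{k/2}(g_0)$ and $\mu_2\equiv-\mu_1$. Put
\[a(\s)=\frac{T(g_0\s)-\mu_2T(\s)}{\mu_1-\mu_2},\qquad d=T-a,\qquad\xi(\s,\tau)=a(\s\tau)-a(\s)a(\tau).\]
For an admissible $\rho$ these specialize to the entries $a$, $d$ and to $b(\s)c(\tau)$. Let $R_M$ be the quotient of the universal ring by the elements $\xi(\s,\tau)$ with $\tau\in G_\ell$, and by the elements
\[T\big(g(\s-\delta_p\chi(\s))(\tau-\delta_p(\tau))\big)\qquad(g\in\G_M,\ \s,\tau\in G_p,\ p|M).\]
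It is a complete Noetherian local ring, topologically generated by the values of $T$. Let $J=J_M$ be the ideal generated by all values of $\xi$.

A \emph{point} of level $M$ is a prime $\p$ with $\dim R_M/\p=1$. It is \emph{irreducible} if $J\not\subset\p$, and \emph{reducible} otherwise. A \emph{family} of level $M$ is a two-dimensional quotient domain of $R_M$ in which $J\ne0$. We call $M$ \emph{good} if $J_M$ is not nilpotent.

Suppose that $R_M$ maps to a discrete valuation ring in which $J\ne0$, and choose $\xi(\s_0,\tau_0)$ of least valuation. Wiles's formulas
\begin{equation}\label{lattice}
b(\s)=\xi(\s,\tau_0)/\xi(\s_0,\tau_0),\qquad c(\s)=\xi(\s_0,\s)
\end{equation}
give a representation with trace $T$, in which $b$ takes a unit value and the values of $c$ generate $J$. It is absolutely irreducible over the fraction field, so it satisfies \eqref{St}. In particular, an irreducible point gives an admissible representation over the integers of a local field.

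We use the following two theorems, valid for all odd $\ell$. They apply after twisting by $\chi^{k/2-1}$, since $\omega^{k-1}$ is odd and nontrivial on $G_\ell$.
\begin{itemize}
\item[(P)] (Pan \cite[Thm.~5.1.1]{Pa}; Thm.~5.1.2 in the arXiv version.) The ring of pseudo-deformations of $1+\omega^{k-1}$ on $\G_M$ that have determinant $\chi^{k-1}$ and are reducible on $G_\ell$ is finite over $\Lambda=\Z_\ell[[1+\ell\Z_\ell]]$. Here $\Lambda$ acts through the restriction to $I_\ell$ of the character lifting $1$.
\item[(SW)] (Skinner-Wiles \cite{SW}.) An irreducible two-dimensional $\ell$-adic representation of $\G_M$ with residual semisimplification $1\oplus\omega^{k-1}$, with determinant $\chi^{k-1}$, and of the form $\sm{*}{*}01$ on $I_\ell$, comes from a newform of weight $k$.
\end{itemize}
By (P), the ring $R_M$ is finite over $\Lambda$, so $\dim R_M\le2$. Only finitely many points of a family are reducible. Hence $M$ is good if and only if there is an irreducible point of level $M$.

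\subsection{Families and newforms}\label{s.fam}
Write $\fg$ for the trace zero adjoint representation, and $\fb\subset\fg$ for its upper triangular part. The next lemma is the presentation of a global deformation ring over the local ones \cite{Bo,Ki}, localized at a prime of dimension one.

\begin{lemma}\label{L.dim}
Let $\rho$ be admissible over the integers $O$ of a local field $K$, and assume $H^0(\G_M,\fg(1))=0$ over $K$. Let $W$ be the ring of Witt vectors of the residue field. Then $\rho$ is a specialization of an admissible representation over a $W$-algebra $B$ which is a domain of dimension at least $3$, topologically generated by the matrix entries.
\end{lemma}

\begin{proof}
Let $t$ be the number of primes dividing $M$. Let $R^\square$ be the universal ring of lifts of $\bar\rho$ with determinant $\chi$, and let $L$ be the completed tensor product of the corresponding local rings for $v|M\ell$. Write $R^\square=L[[X_1,\dots,X_n]]/I$, and let $\p$ be the kernel of $L[[X]]\to O$.

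We claim that $I_\p$ is generated by $n+3t+1$ elements. Let $Z$ be the space of global $1$-cocycles in $\fg$ that vanish on every $G_v$. Let $H$ be the space of global $2$-cocycles equipped with a trivializing cochain on every $G_v$, modulo the data coming from global $1$-cochains. There is an exact sequence
\[0\to Z\to Z^1(\G_M)\to\bigoplus_vZ^1(G_v)\to H\to H^2(\G_M)\to\bigoplus_vH^2(G_v)\to0,\]
where surjectivity on the right comes from $H^0(\fg(1))=0$. The Euler characteristic formulas show that $z^1-h^2$ equals $5$ for $\G_M$, $3$ for $G_p$, and $6$ for $G_\ell$. Hence $\dim H-\dim Z=3t+1$.

An $L[[X]]$-linear map $\phi:I\to K$ has image in a fractional ideal of $O$. By push-out it defines a square-zero extension of $R^\square$ by that ideal, which is an $L$-algebra. The obstruction to lifting the universal representation to this extension, compatibly with the local representations given by $L$, is a class in $H$ that depends linearly on $\phi$. If the class is zero, the extension splits after enlarging the fractional ideal. In that case $\phi$ is the restriction of an $L$-derivation $L[[X]]\to K$. These derivations form a space of dimension $n$, and those that kill $I$ form $Z$. Thus $\dim_K\Hom(I,K)\le n+3t+1$, and the claim follows from Nakayama's lemma.

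We now impose the local conditions. At $p|M$, lifts are determined by the images of $F_p$ and $\tau_p$. Consider the pairs of matrices of the form
\[\delta_p(F_p)\sm p{*}01,\qquad\sm1{*}01\]
with respect to some line. They are the image of a rank two vector bundle over $\mathbb P^1_W$ under a proper, generically finite map, so they form an integral $W$-flat scheme of relative dimension $3$. Its completion at $\bar\rho$ is an equidimensional quotient of the local lifting ring. It satisfies \eqref{St}, and $\rho|_{G_p}$ factors through it.

At $\ell$, the ring of upper triangular lifts has a presentation with $z^1(\fb)$ variables and $h^2(\fb)=z^1(\fb)-4$ relations. One more relation makes $g_0$ diagonal.

Every component of the resulting quotient of $L[[X]]$ therefore has dimension at least $1+3t+3+n$. By the claim and Krull's theorem, its further quotient by $I$ has a component through $\p$ of dimension at least $3$.
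\end{proof}

We apply the lemma together with the following observation.
\begin{itemize}
\item[$(*)$] If $B_1\subset B$ is a one-dimensional Noetherian $W$-subalgebra, then the matrix entries have transcendence degree at least two over $B_1$.
\end{itemize}
Otherwise $B$ would be a quotient of a completion of a finitely generated $B_1$-algebra of dimension at most two.

\begin{proposition}\label{P.fam}
Every irreducible point of level $M$ lies on a family of level $M$.
\end{proposition}

\begin{proof}
Let $\rho$ be attached to the point $\p$. Suppose $H^0(\fg(1))\ne0$. Then $\rho\simeq\rho\otimes\chi$, so $\chi^2=1$ in $K$, and $K$ has characteristic $\ell=3$. The intertwining matrix anticommutes with $\rho(g_0)$, so it is antidiagonal. After extending $K$, its eigenlines split $\rho$ as $\theta\oplus\theta'$ over $\Q(\sqrt{-3})$. An upper triangular matrix commuting with an invertible antidiagonal one is scalar, so $\theta/\theta'$ is unramified above $3$. It takes values in the torsion-free pro-$3$ group of principal units of $K$, so it is trivial by class field theory. This contradicts absolute irreducibility.

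Lemma~\ref{L.dim} now gives a map $R_M\to B$ with kernel $\q\subset\p$. If $\q=\p$, all matrix entries lie in the field generated by $R_M/\p$ and one nonzero value of $b$, which contradicts $(*)$. So $R_M/\q$ is a family.
\end{proof}

\begin{proposition}\label{P.mod}
The level $M$ is good if and only if some newform in $S_k^{(\e)}(M)$ is congruent to $E_{k,M}^{(\e)}$, modulo a prime above $\ell$, in all coefficients of positive index.
\end{proposition}

\begin{proof}
Such a newform $f$ has $a_\ell(f)\equiv1$, so it is ordinary. By local-global compatibility, $\rho_f\otimes\chi^{1-k/2}$ defines an irreducible point of level $M$.

Conversely, let $M$ be good. By Proposition~\ref{P.fam} there is a family. It is a finite extension of $\Lambda$, so it has a point of characteristic zero at which $a|_{I_\ell}=\chi^{k/2}$. If this point were reducible, $a$ would be a global character with $a(\s)\in\{\delta_p(\s),\delta_p\chi(\s)\}$ on $G_p$. It would then be unramified outside $\ell$, hence equal to $\chi^{k/2}$. For $M>1$ this gives $p^{k/2}\in\{\pm1,\pm p\}$, which is false. For $M=1$, the construction at the end of the proof of Lemma~\ref{L.cut} below gives a nonzero class in $H^1(\G_1,\Q_\ell(1-k))$ that is trivial at $\ell$. By duality this contradicts Soul\'e's theorem $H^2(\G_1,\Q_\ell(k))=0$ \cite{So}.

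So the point is irreducible, and by (SW) its twist by $\chi^{k/2-1}$ comes from a newform $f$ of weight $k$ and trivial character. An ordinary representation of weight $k>2$ is crystalline, so the level of $f$ is prime to $\ell$, and $a_\ell(f)\equiv1$. At $p|M$, inertia acts unipotently and the Frobenius eigenvalues have ratio $p$. The Ramanujan bound excludes an unramified local component. Hence $f$ has level exactly $M$, with $a_p(f)=-\e(p)p^{k/2-1}$.

Finally, the Euler factor of $E_{k,M}^{(\e)}$ at $p|M$ is
\[\frac{1+\e(p)p^{k/2}X}{(1-X)(1-p^{k-1}X)}\equiv\frac1{1+\e(p)p^{k/2-1}X}\pmod\ell\]
by \eqref{c1}. So all Euler factors of the two forms are congruent.
\end{proof}

\subsection{Raising the level}\label{s.raise}
We first produce good levels from reducible representations of characteristic zero.

\begin{lemma}\label{L.psi}
Let $M>1$. Suppose that $\omega^{k/2}$ lifts to an $\ell$-adic character $\psi$ of finite order, unramified outside $\ell$, with $\psi^2\ne1$ and $\psi(F_p)=-\e(p)$ for all $p|M$. Then $M$ is good.
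\end{lemma}

\begin{proof}
By Lemma~\ref{L.coh}(i) there is a nonsplit representation $\sm\psi{*}0{\chi\psi^{-1}}$ over a finite extension of $\Q_\ell$, unramified outside $\ell$. It is admissible in a suitable basis. The constituents $\psi^2,\chi,\chi^2\psi^{-2}$ of $\fg(1)$ are nontrivial, so Lemma~\ref{L.dim} gives a domain $B$. It suffices to show that $J\ne0$ in $B$.

Suppose $J=0$ in $B$. Then $c=0$, since $b\ne0$. So $a$ is a character, and \eqref{St} forces $a|_{G_p}=\delta_p$ for $p|M$. Thus $a$ factors through $\mathrm{Gal}(\Q(\mu_{\ell^\infty})/\Q)=\Z_\ell^\times$. Since $p$ topologically generates an open subgroup, $a$ has finite order. Its values generate a one-dimensional subring $B_1$ over $W$.

The function $b/d$ is a normalized cocycle for the character $a^2\chi^{-1}$. The functor of such cocycles on compact $B_1$-modules is represented by a finitely generated module, which has rank one by Lemma~\ref{L.coh}(i). So all values of $b$ are proportional over the fraction field of $B_1$. This contradicts $(*)$.
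\end{proof}

For a prime $q|N$, put $x_q=-\e(q)(1+q)-T(F_q)$. By \eqref{c1} it lies in the maximal ideal of every $R_M$.

\begin{lemma}\label{L.cut}
Let $A$ be a family of level $M$, and let $q|N/M$. Then $A$ has a point containing $x_q$, and every such point $\p$ is a point of level $Mq$. If $\p$ is reducible, then it has characteristic zero, and $a\bmod\p$ is a character $\psi$ of finite order, unramified outside $\ell$, with $\psi(F_p)=-\e(p)$ for all $p|Mq$.
\end{lemma}

\begin{proof}
The point exists by Krull's theorem. It is unramified at $q$, and the Cayley-Hamilton identity for $F_q$ gives \eqref{St} at $q$.

Let $\p$ be reducible, with residue field $K$. Then $a$ is a character modulo $\p$, equal to $\delta_p$ or to $\delta_p\chi$ on $G_p$ for each $p|Mq$. So it factors through $\Z_\ell^\times$. The first alternative at some $p$ makes $a$ of finite order, and the second makes $a\chi^{-1}$ of finite order. In characteristic $\ell$ either one would make $A/\p$ finite. So $K$ has characteristic zero, and the same alternative holds for all $p$.

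It remains to exclude $a=\chi\psi$ with $\psi$ of finite order. We use Ribet's method \cite{Ri}. Choose $\s_0$ such that $c=\xi(\s_0,\cdot)$ is nonzero in $A$. Let $C$ be the ideal generated by its values, and let $\phi:C\to K$ be a nonzero $A$-linear map. Since $c(\s\tau)=c(\s)a(\tau)+d(\s)c(\tau)$, the function $\phi(c)/a$ is a nonzero normalized cocycle in $K(\chi a^{-2})$ that vanishes on $G_\ell$. For $a=\chi\psi$ this contradicts Lemma~\ref{L.coh}(i).
\end{proof}

\subsection{The matrix $\A_N$}\label{s.matrix}
This subsection involves only $N$ and $\ell$. Let
\[U=\Z[1/N]^\times\otimes\Z_\ell=\bigoplus_{p|N}\Z_\ell[p],\qquad\lambda=\ell^{-1}\log_\ell:U\to\Z_\ell .\]
For $u\in U$, let $\kappa_u$ be its normalized Kummer cocycle. On $G_\ell$ we have $\kappa_u=\lambda(u)\kappa$, where $\kappa$ is the normalized cocycle of $\exp(\ell)$. We choose the signs in local class field theory so that $\rec_p(p)$ is a Frobenius and $\inv_v(\phi\cup\kappa_u)=\phi(\rec_vu)$.

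For $u,u'\in U$, Lemma~\ref{L.coh}(i) gives a cochain $h$ of $\G_N$ in $\Q_\ell(2)$ with $dh=-\kappa_u\cup\kappa_{u'}$, unique up to a coboundary. The pointwise product satisfies $d(\frac12\kappa_u\kappa_{u'})=-\kappa_u\cup\kappa_{u'}$ on $G_\ell$, and on all of $\G_N$ if $u=u'$. Hence
\[m(u,u')=\inv_\ell\big(\beta\cup(h-\tfrac12\kappa_u\kappa_{u'})\big)\in\Q_\ell\]
is an alternating bilinear form. It does not change when $N$ is enlarged. Cochains of this kind also occur in depth two Chabauty-Kim theory, where their localizations are computed by $\ell$-adic dilogarithms \cite{DW,B+}. We shall not need that description.

The alternating matrix $\A_N$ has rows and columns indexed by $0$ and the primes dividing $N$, and its entries are
\begin{equation}\label{defA}
\A_{0p}=(p-1)\lambda(p),\qquad\A_{pq}=(p-1)(q-1)\,m(p,q).
\end{equation}
Tame symbols identify $H^2(\G_N,\Z_\ell(2))$ with $\bigoplus_{p|N}\F_p^\times\otimes\Z_\ell$ \cite{Ta}. So the class of $\kappa_p\cup\kappa_q$ is killed by the least common multiple of $p-1$ and $q-1$, and this multiple of $m(p,q)$ lies in $\Z_\ell$. It follows that $\A_N$ is integral. It also follows that the square block indexed by $0$ and the primes $\equiv1\pmod\ell$ vanishes modulo $\ell$. If $s$ is the number of these primes, then
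\begin{equation}\label{bound}
\A_N\text{ invertible modulo }\ell\quad\Longrightarrow\quad r\text{ is odd and }r\ge2s+1.
\end{equation}

The next lemma is a reciprocity law for triple products, in the style of R\'edei's.

\begin{lemma}\label{L.rec}
Let $E$ be a finite extension of $\Q_\ell$ or, if $\ell\nmid\vp(N)$, of $\F_\ell$. Let $u=\sum_p(p-1)w_p[p]\in U\otimes E$ satisfy $\lambda(u)=0$. Let $\alpha:\G_N\to E$ be continuous, with
\begin{equation}\label{alpha}
\alpha(\s\tau)=\alpha(\s)+\alpha(\tau)+b_0(\s)\kappa_u(\tau).
\end{equation}
Put $w_0=\alpha(\rec_\ell\exp(\ell))$ and $w=(w_0,(w_p)_p)$. Then $(\A_Nw)_0=0$, and for $p|N$
\[(\A_Nw)_p=(p-1)\alpha(F_p)-b_0(F_p)\kappa_u(F_p),\qquad\alpha(\tau_p)=b_0(F_p)w_p .\]
\end{lemma}

\begin{proof}
We have $(\A_Nw)_0=\lambda(u)=0$. So $\kappa_u$ vanishes on $G_\ell$, and $\alpha$ is a homomorphism there. Thus $w_0$ is defined.

On $G_q$, for $q|N$, we have $b_0=c_q(\chi-1)$ with $c_q=b_0(F_q)/(q-1)$. Hence $\alpha_q=\alpha-c_q\kappa_u$ is a homomorphism on $G_q$. It is unramified, because $q\ne1$ in $E$. This gives the last formula.

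Take $h$ with $dh=-\kappa_u\cup\kappa_p$. In characteristic $\ell$ we obtain it by reduction, since $H^2(\G_N,\Z_\ell(2))=0$ in that case. Equation \eqref{alpha} says that $d\alpha=-\beta\cup\kappa_u$, so $\alpha\cup\kappa_p+\beta\cup h$ is a $2$-cocycle in $E(1)$. On $G_q$ we have $\beta=-dc_q$, so this cocycle is cohomologous to $\alpha_q\cup\kappa_p$. Its invariant is therefore $\alpha_p(F_p)$ at $p$, and zero at the other primes dividing $N$. At $\ell$ it is $w_0\lambda(p)+m(u,p)$. The invariants sum to zero, and multiplying this relation by $p-1$ gives the remaining formula.
\end{proof}

\begin{corollary}\label{C.three}
Let $N=pp'q$, with $q\equiv1$ and $p,p'\not\equiv1\pmod\ell$, and put $u=\lambda(p')[p]-\lambda(p)[p']$. Then $\A_N$ is invertible modulo $\ell$ if and only if $b_0(F_q)$ is a unit and $u$ is not an $\ell$-th power modulo $q$.
\end{corollary}

\begin{proof}
By Lemma~\ref{L.coh}(iii), equation \eqref{alpha} has an integral solution on $\G_{pp'}$. For the corresponding $w$, the Pfaffian of $\A_N$ is congruent to $(p-1)(p'-1)(\A_Nw)_q$ modulo $\ell$. By Lemma~\ref{L.rec}, $(\A_Nw)_q\equiv-b_0(F_q)\kappa_u(F_q)$.
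\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{S3}

\begin{proof}[Proof of Theorem~\ref{T1}]
Assume the necessary conditions \eqref{c1} and \eqref{c2}. By Proposition~\ref{P.mod}, we must show that $N$ is good exactly when $(k,N,\e,\ell)$ is not exceptional. Let $N_0$ be the product of the primes $p|N$ with $\ell\mid p^{k/2}+\e(p)$, and let $\eta$ be the Teichm\"uller lift of $\omega^{k/2}$. We first find a good divisor $M$ of $N_0$.

$\bullet$ $(\ell-1)\nmid k$ and $N_0>1$. Lemma~\ref{L.psi} with $\psi=\eta$ shows that $M=N_0$ is good.

$\bullet$ $(\ell-1)\nmid k$ and $N_0=1$. By \eqref{c2}, $\ell$ divides the numerator of $B_k/2k$. The congruence of level one shows that $M=1$ is good.

$\bullet$ $(\ell-1)\mid k$. By von Staudt-Clausen, $v_\ell(B_k/2k)=-1-v_\ell(k)$. For $p|N_0$ we have
\[v_\ell(p^{k/2}+\e(p))=1+v_\ell(k)+v_\ell(\lambda(p)).\]
So \eqref{c2} says that either $N_0$ has at least two prime factors, or $N_0$ is a prime $p$ with $\ell\mid\lambda(p)$. In the first case a product $M$ of two of these factors is good, by Theorem~\ref{T3}. In the second case $M=p$ is good, by Lemma~\ref{L.psi} applied to the product of $\eta$ with a character of order $\ell$ and conductor $\ell^2$.

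Suppose $N\ne N_0$. Adjoin the primes dividing $N/M$ one at a time, beginning with a prime $q\nmid N_0$. No lift $\psi$ of $\omega^{k/2}$ has $\psi(F_q)=-\e(q)$. So at every step Proposition~\ref{P.fam} and Lemma~\ref{L.cut} produce an irreducible point of the next level, and $N$ is good.

Suppose $N=N_0$. If $(\ell-1)\nmid k$ or $r=1$, then $M=N$. Otherwise Theorem~\ref{T3} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
We work modulo $\ell$. The matrix $\A_{Np}$ has odd size and contains the invertible block $\A_N$. So its kernel is spanned by one vector $w$, and $w_p\ne0$. Let $u$ correspond to $w$ as in Lemma~\ref{L.rec}. By Lemma~\ref{L.coh}(iii), equation \eqref{alpha} has a solution $\alpha$ on $\G_{Np}$. After adding a homomorphism, it gives the prescribed $w_0$.

Extend $w$ by $w_q=0$. By Lemma~\ref{L.rec}, the only entry of $\A_{Npq}w$ that can be nonzero is the one of index $q$, and it equals $X(F_q)$, where
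\[X=(\chi-1)\alpha-b_0\kappa_u .\]
If $X(F_q)=0$, the matrix is singular. If not, pairing a kernel vector with $w$ shows that its coordinate of index $q$ is zero. It is then a multiple of $w$, and hence zero.

On $\ker\omega$ the functions $b_0$ and $\kappa_u$ are nonzero homomorphisms. They are independent, since only the second is ramified at $p$. By \eqref{alpha}, some commutator $\s_0$ of two elements of $\ker\omega$ has $\alpha(\s_0)\ne0$. Then
\[X(\s\s_0^i)=X(\s)+i(\chi(\s)-1)\alpha(\s_0).\]
So $X$ is equidistributed in $\F_\ell$ on the set where $\omega\ne1$, and Chebotarev's theorem gives the density.

For the last assertion, start from a prime $N\not\equiv0,1\pmod\ell$ with $\ell\nmid\lambda(N)$. Adjoin two primes at a time, choose $\e$ by (E1), and apply Theorem~\ref{T1}.
\end{proof}

\section{Primes dividing the denominator of $B_k$}\label{S4}

In this section we prove Theorem~\ref{T3}. Under (E1), the Teichm\"uller lift of $\omega^{k/2}$ has order at most two and restricts to $\delta_p$ on each $G_p$. After twisting by it, we may assume that $a$ reduces to $1$ and that every $\delta_p$ is trivial. Then $x_p=\det(\rho(F_p)-1)$, and $\rho_0$ defines a reducible point $\p_0$ of every level.

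If $\A_N$ is invertible modulo $\ell$, its first row shows that some prime $p_0|N$ satisfies
\begin{equation}\label{p0}
p_0\not\equiv1\pmod\ell,\qquad\ell\nmid\lambda(p_0).
\end{equation}

\subsection{The exceptional levels}

\begin{proposition}\label{P.no}
If \emph{(E2)} and \emph{(E3)} hold, then $N$ is not good.
\end{proposition}

\begin{proof}
Suppose there is an irreducible point, and take the representation \eqref{lattice}. Write $J=(\pi^n)$ and $c=\pi^n\gamma$, where $\pi$ is a uniformizer. The reductions $\bar b/\omega$ and $\bar\gamma$ are nonzero normalized cocycles. Since $\bar\gamma$ vanishes on $G_\ell$, it equals $\kappa_u$ for some $u\ne0$ with $\lambda(u)=0$ in the residue field. For $p|N$, condition \eqref{St} gives
\begin{equation}\label{det}
(a(\s)-1)(d(\s)-1)=\pi^nb(\s)\gamma(\s)\qquad(\s\in G_p).
\end{equation}

Let $p\not\equiv1\pmod\ell$ divide $N$. Then $\bar\rho|_{G_p}$ has two stable lines, with characters $1$ and $\omega$, so $\bar b$ is unramified at $p$. The character $a\bmod J$ has $\ell$-power order, so it is unramified at $p$. By \eqref{det} it is trivial on $F_p$.

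Assume first that $\ell\nmid\vp(N)$. By Lemma~\ref{L.coh}(ii) we may scale so that $\bar b=\bar b_0$. The character $a\bmod J$ is unramified outside $\ell$ and trivial on $F_{p_0}$, so it is trivial by \eqref{p0}. Write $a=1+\pi^n\alpha$. Then $\bar\alpha$ satisfies \eqref{alpha}. By \eqref{det} and Lemma~\ref{L.rec}, the associated nonzero vector $w$ satisfies $\A_Nw=0$. This contradicts (E3).

Otherwise, by \eqref{bound}, $N=pp'q$ is as in Corollary~\ref{C.three}. Let $u_1$ be the element defined there. A Dirichlet character of order $\ell$ and conductor dividing $\ell^2q$ is a combination of $\lambda$ and the discrete logarithm modulo $q$. It cannot be trivial at both $p$ and $p'$, as one sees by evaluating it at $u_1$ and at $p_0$. So again $a\equiv1\pmod J$.

Now \eqref{det} shows that $\bar b\bar\gamma=0$ on $G_q$. Both factors are homomorphisms on $G_q$, so one of them vanishes there. If $\bar b$ does, it is a nonzero multiple of $\bar b_0$, and $\bar b_0(F_q)=0$. If $\bar\gamma$ does, then $u$ is a nonzero multiple of $u_1$, and $u_1$ is an $\ell$-th power modulo $q$. Both conclusions contradict Corollary~\ref{C.three}.
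\end{proof}

\subsection{A relation between the local equations}
Let $D>1$ divide $N$. We study deformations of representations of $\G_D$, with determinant $\chi$, to complete local $\OO$-algebras with residue field $E$, in two settings.
\begin{itemize}
\item[(a)] $\OO=E=\Q_\ell$. We deform $\rho_0$, and $p_0$ is any prime dividing $D$.
\item[(b)] $\OO=\Z_\ell$ and $E=\F_\ell$. We deform $\bar\rho_0$. We assume that some $p_0|D$ satisfies \eqref{p0}, and that $b_0(F_q)$ is a unit for every $q|D$ with $q\equiv1\pmod\ell$.
\end{itemize}
In both settings $h^0(\G_D,\fg)=0$ and $h^0(\G_D,\fg(1))=1$. The lower left entry defines an equivariant map $\fg\to E(1)$. We impose the following local conditions.

\emph{At $\ell$}, we require a stable line lifting the first coordinate line. We have $H^2(G_\ell,\fb)=0$. Indeed, $H^2$ vanishes for both constituents $E(-1)$ and $E$ unless $E=\F_3$. In that case $\bar\beta$ is, up to sign, the Kummer class of $3$, so the connecting map onto $H^2(G_3,E(-1))$ is surjective. The local lifting ring is therefore smooth of relative dimension $5$.

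\emph{At $p|D$ with $p\ne1$ in $E$}, we require that in an eigenbasis of $F_p$
\[\rho(F_p)=\begin{pmatrix}1+f_p&0\\0&p/(1+f_p)\end{pmatrix},\qquad\rho(\tau_p)=\begin{pmatrix}1&0\\y_p&1\end{pmatrix},\]
with $f_p,y_p$ in the maximal ideal. In setting (a) every lift has this form. The tame relation amounts to $f_py_p=0$. So the lifting ring is $S_p/(r_p)$, where $S_p$ is a power series ring in four variables and $r_p=f_py_p$. We put $z_p=1$. Note that $x_p$ and $c(\tau_p)$ are unit multiples of $f_p$ and $y_p$.

\emph{At $q|D$ with $q=1$ in $E$}, we allow all lifts. Since $\bar\rho_0(F_q)$ is a nontrivial unipotent matrix, $h^2(G_q,\fg)=1$. So the lifting ring is again $S_q/(r_q)$, with $S_q$ a power series ring in four variables. The unramified lifts form a smooth divisor $y_q=0$. The lifts that are conjugate under some $\sm10{*}1$ to
\[F_q\mapsto\sm q{*}01,\qquad\tau_q\mapsto\sm1{*}01\]
form another smooth divisor $f_q=0$. Hence $r_q=f_qy_qz_q$ for some $z_q$. We need two facts:
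\begin{equation}\label{zq}
z_q\text{ is not a unit, and its value at }\rho_0\text{ is nonzero.}
\end{equation}
The second holds because $r_q$ vanishes to order exactly two at $\rho_0$, by the description in setting (a). For the first, take a root of unity $\zeta$ of order $\ell$, and $\mu$ with $0<v(\mu-1)<v(\zeta-1)$. Send $F_q$ to $\sm\mu{b_0(F_q)}0{q/\mu}$, and $\tau_q$ to the matrix $\sm\zeta{*}0{\zeta^{-1}}$ that commutes with it. This lift lies on neither divisor.

For each $p|D$, let $o_p\in H^2(G_p,\fg)$ be the obstruction to lifting from $S_p/(r_p)$ to $S_p/\m r_p$. Its image in $H^2(G_p,E(1))=E$ is nonzero. For $p\ne1$ in $E$, this is because the tame relation fails by a unit multiple of $r_p$ in the lower left entry. For $p=1$ in $E$, the class $o_p$ is nonzero since the presentation is minimal, and the map on $H^2$ is bijective.

Let $\RR$ be the global deformation ring with these local conditions, and put $\RR^\St=\RR/(f_p:p|D)$. The universal representation satisfies \eqref{St} over $\RR^\St$. We always take it diagonal at $g_0$.

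\begin{proposition}\label{P.syz}
The maps $S_p\to\RR$ lift to a power series ring $S$ over $\OO$ in the variables $f_{p_0}$ and $y_p$ $(p\ne p_0)$, and $\RR=S/(r_p:p|D)$. Moreover, there are units $\nu_p\in S$ such that
\begin{equation}\label{syz}
\sum_{p|D}\nu_pf_py_pz_p=0 .
\end{equation}
\end{proposition}

\begin{proof}
A first order deformation has $a=1+\epsilon\alpha$ and $c=\epsilon\kappa_u$, where $\lambda(u)=0$ and $\alpha$ satisfies \eqref{alpha}. Suppose that it kills $f_{p_0}$ and all $y_p$ with $p\ne p_0$. Then $u$ is a multiple of $[p_0]$, so $u=0$, and the deformation is unramified outside $\ell$. Next, $\alpha$ is a homomorphism that vanishes on $F_{p_0}$, so $\alpha=0$. By Lemma~\ref{L.coh}, $b$ is then a multiple of $b_0$, and the deformation is trivial. So the stated elements generate $\RR$.

Let $t$ be the number of primes dividing $D$. We have shown that the tangent space has dimension at most $t$. By the Greenberg-Wiles formula, its dimension exceeds that of the dual Selmer group by
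\[(0-1)+t+2-1=t,\]
where the terms come from $H^0$, from $D$, from $\ell$ and from $\infty$. So the dimension is $t$, and the dual Selmer group is zero.

Write $\RR=S/I$, and lift the maps $S_p\to\RR$ compatibly with the names of the variables. Since the dual Selmer group vanishes, a deformation lifts along a small extension whenever it does so locally within the given conditions. If $I\ne(r_p:p|D)$, we could thus lift the universal deformation to $S/I'$, for an ideal $I'\subset I$ of colength one containing all $r_p$. This gives a section of $S/I'\to\RR$. The section is surjective because the tangent spaces agree, which is absurd.

Finally, the obstruction to lifting to $S/\m I$ lies in $H^2(\G_D,\fg)\otimes I/\m I$. It restricts to zero at $\ell$ and to $o_p\otimes r_p$ at $p$. Map it to $H^2(\G_D,E(1))\otimes I/\m I$ and sum the local invariants. This gives $\sum\bar\nu_pr_p=0$ in $I/\m I$ with all $\bar\nu_p\in E^\times$, and \eqref{syz} follows.
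\end{proof}

\begin{corollary}\label{C.zero}
If $\det\A_D\ne0$, then $\RR^\St=\Q_\ell$ in setting \emph{(a)}. If $\det\A_D=0$, then $D$ is good. In particular, $D$ is good if it has an even number of prime factors.
\end{corollary}

\begin{proof}
Work in setting (a). Lemma~\ref{L.rec} attaches a vector $w$ to each tangent vector of $\RR$. This map is injective by the argument above. By counting dimensions, its image is the hyperplane $(\A_Dw)_0=0$. The derivative of $x_p$ is
\begin{equation}\label{dx}
(p-1)\alpha(F_p)-b_0(F_p)\kappa_u(F_p)=(\A_Dw)_p .
\end{equation}
So the tangent space of $\RR^\St$ is $\ker\A_D$, which proves the first assertion.

Suppose that $\RR^\St=S/(f_p:p|D)$ is Artinian. Then the $f_p$ form a regular sequence in $S$. By \eqref{syz}, every $y_p$ lies in the ideal they generate, and so $\RR^\St=\Q_\ell$.

If $\det\A_D=0$, the ring $\RR^\St$ therefore has a quotient domain $B$ of positive dimension. Some $y_p$ is nonzero in $B$, so $c\ne0$, and $b$ takes a unit value. The traces in each $B/\m^n$ generate a compact local $\Z_\ell$-algebra. They thus define a homomorphism $R_D\to B$ that does not kill $J$.
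\end{proof}

\subsection{The structure of a level that is not good}
Suppose that a family $A$ of level $M|D$ passes through $\p_0$. Complete its normalization at a prime above $\p_0$, obtaining a ring $K[[X]]$ with $K$ finite over $\Q_\ell$. By Lemma~\ref{L.coh}(i), the representation \eqref{lattice} reduces to $\rho_0$ after rescaling. It therefore gives a homomorphism
\begin{equation}\label{branch}
\RR/(f_p:p|M)\longrightarrow K[[X]]
\end{equation}
in setting (a). This homomorphism is not constant, because $J\ne0$ in $A$.

\begin{proposition}\label{P.key}
Assume that $r\ge2$ and that $N$ is not good. Then $\A_N$ is invertible modulo $\ell$, and $b_0(F_q)$ is a unit for all $q|N$ with $q\equiv1\pmod\ell$. For each $p|N$ there is exactly one family of level $N/p$. It equals $\Z_\ell[[x_p]]$, and on it
\begin{equation}\label{exp}
a(\s)\equiv1+\alpha(\s)x_p,\qquad\xi(\s,\tau)\equiv b_0(\s)\kappa_u(\tau)x_p\pmod{x_p^2},
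\end{equation}
where the vector $w$ attached to $(u,\alpha)$ is column $p$ of $\A_N^{-1}$. If $p\equiv1\pmod\ell$, then $u\not\equiv0\pmod\ell$.
\end{proposition}

\begin{proof}
By Corollary~\ref{C.zero}, $\det\A_N\ne0$, so $r$ is odd and $N/p$ is good. Let $A$ be any family of level $N/p$, and let $\tilde A$ be its normalization. Since $N$ is not good, every point of $A$ containing $x_p$ is reducible. By Lemma~\ref{L.cut} it corresponds to a character $\psi$ of $\ell$-power order, and Lemma~\ref{L.psi} forces $\psi=1$. So $\p_0$ is the only such point. In particular $x_p\ne0$ in $A$.

Take $\RR$ in setting (a), with $D=N$. By Corollary~\ref{C.zero}, its maximal ideal is generated by the $f_{p'}$ for $p'|N$. Hence the source of \eqref{branch}, for $M=N/p$, is $\Q_\ell[[x_p]]$. Every value $h$ of $T$, $a$ or $\xi$ thus has an expansion $\sum h_ix_p^i$ with $h_i\in\Q_\ell$. This expansion is valid at each height one prime of $\tilde A$ containing $x_p$, and it does not depend on $A$.

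We claim that all $h_i$ lie in $\Z_\ell$. If this holds for $i<j$, then
\[x_p^{-j}\Big(h-\sum_{i<j}h_ix_p^i\Big)\]
has no pole at any height one prime, so it lies in $\tilde A$. Its value $h_j$ at a prime above $\p_0$ is therefore integral over $\Z_\ell$. This proves the claim. It follows that $A=\Z_\ell[[x_p]]$ and that $A$ is unique.

The linear terms give \eqref{exp}, and \eqref{dx} identifies $w$. The functions $\alpha$ and $\kappa_u$ are integral, since $b_0$ takes a unit value. They satisfy
\[(p-1)\alpha(F_p)-b_0(F_p)\kappa_u(F_p)=1 .\]
If $p\equiv1\pmod\ell$, it follows that $b_0(F_p)$ and $\kappa_u(F_p)$ are units.

Now $w_0$ and all $(q-1)w_q$ are integral. For $q\equiv1\pmod\ell$, so is $w_q=\alpha(\tau_q)/b_0(F_q)$. Thus every column of $\A_N^{-1}$ indexed by a prime is integral. As $\A_N^{-1}$ is alternating, the whole matrix is integral.
\end{proof}

\subsection{Prime factors congruent to $1$ modulo $\ell$}
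Theorem~\ref{T3} follows from Propositions~\ref{P.no} and~\ref{P.key} together with Proposition~\ref{P.five} below. We need a height bound for the ideals studied by Huneke and Ulrich \cite{HU}.

\begin{lemma}\label{L.HU}
Let $n$ be odd and $P=\Z_\ell[[Y_1,\dots,Y_n]]$. Let $\mathbf C$ be an alternating $n\times n$ matrix over $P$, and let $g\in P^n$. Every prime containing the entries of $g$ contains a prime $\q$ such that $\dim P/\q\ge2$ and $\mathbf Cg\equiv0\pmod\q$.
\end{lemma}

\begin{proof}
In the affine space $V$ over $\Z$ of pairs $(\mathbf C,g)$, let $Z$ be the closure of the locus where $g\ne0$ and $\mathbf Cg=0$. That locus is a vector bundle over $\mathbb A^n\setminus\{0\}$, so $Z$ is irreducible of codimension $n-1$. An alternating matrix of odd size has a nonzero kernel vector, and by scaling it we see that $Z$ contains every pair $(\mathbf C,0)$.

The graph of the given map $\Spec P\to V$ is cut out by as many equations as $V$ has coordinates. By Krull's theorem, every component of the preimage of $Z$ has codimension at most $n-1$ in $\Spec P$.
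\end{proof}

\begin{proposition}\label{P.five}
If $r\ge5$ and $\ell\mid\vp(N)$, then $N$ is good.
\end{proposition}

\begin{proof}
Take a counterexample with $r$ minimal, so that Proposition~\ref{P.key} applies. Let $s\ge1$ be the number of its prime factors $\equiv1\pmod\ell$.

\emph{Step 1: we have $s\le2$.} Otherwise $r\ge7$ by \eqref{bound}. Fix $q|N$ with $q\equiv1\pmod\ell$. There is a prime $p$ such that $(\A_N^{-1})_{qp}$ is a unit. Indeed, if there were none, the $(q,q)$ entry of $\A_N^{-1}\A_N$ would be congruent to a multiple of $\A_{0q}\equiv0$.

Put $N'=N/pq$. By Jacobi's formula for complementary minors, $\A_{N'}$ is invertible modulo $\ell$. By minimality, $N'$ is good. So a family of level $N'$ has a point $\p$ containing $x_q$.

If $\p$ is reducible, the character in Lemma~\ref{L.cut} is trivial, since some prime factor of $N'$ satisfies \eqref{p0}. Then $\p=\p_0$, and \eqref{branch} with $M=D=N'$ contradicts Corollary~\ref{C.zero}.

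If $\p$ is irreducible, it lies on the family $\Z_\ell[[x_p]]$ of level $N/p$. On this family $a(\tau_q)-1$ is a unit multiple of $x_p$, because $\alpha(\tau_q)=b_0(F_q)w_q$ is a unit. But $\p$ is unramified at $q$, so $x_p\in\p$ and $J\subset\p$. This is again a contradiction.

\emph{Step 2: choice of a prime to remove.} We find $p|N$ such that $D=N/p$ has exactly one prime factor $q\equiv1\pmod\ell$, some $p_0|D$ satisfies \eqref{p0}, and the element $u$ in \eqref{exp} is nonzero modulo $\ell$.

If $s=2$, take $p\equiv1\pmod\ell$. If $s=1$, delete the rows and columns of index $0$ and $q$ from $\A_N^{-1}$. What remains has rank at least $r-3>0$ modulo $\ell$; this is where $r\ge5$ is used. So it has a unit entry, indexed by two distinct primes. Either of them gives $u\not\equiv0$, and at least one of them differs from $p_0$.

The coefficients of $u$ at $p$ and $q$ vanish modulo $\ell$, and $\lambda(u)=0$. So $u$ has a unit coefficient at some prime $p'|D$ other than $p_0$ and $q$.

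\emph{Step 3: a family of level $D$.} Apply Proposition~\ref{P.syz} to $D$ in setting (b). The ring $P=S/(f_{p_0})$ is a power series ring over $\Z_\ell$ in the variables $y_v$, where $v$ runs over the primes dividing $D/p_0$. Their number $n=r-2$ is odd, and the origin corresponds to $\rho_0$.

The elements $g_v=y_vz_v$ form a regular sequence, since $z_v=1$ for $v\ne q$ and $z_q(0)\ne0$. By \eqref{syz} and the exactness of the Koszul complex, there is an alternating matrix $\mathbf C$ over $P$ with
\[(\nu_vf_v)_v=\mathbf Cg .\]
Let $\p_1$ be a minimal prime over $z_q$ and the $y_v$ with $v\ne q$. By \eqref{zq} it exists and does not contain $y_q$. Lemma~\ref{L.HU} gives $\q\subset\p_1$ such that $B=P/\q$ is a quotient of $\RR^\St$ of dimension at least two. So $B$ carries an admissible representation of level $D$.

We have $c\ne0$ in $B$. Otherwise $y_v=0$ for all $v\ne q$, so $B=\Z_\ell[[y_q]]$. The representation is then ramified at $q$, and $F_q$ acts by $q$ on its only $G_q$-stable line. This gives $a(F_q)=q$, which is false at $\rho_0$. Since $b$ takes a unit value, $J\ne0$ in $B$.

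\emph{Step 4: the contradiction.} By Propositions~\ref{P.fam} and~\ref{P.key}, the map $R_D\to B$ factors through $\Z_\ell[[x_p]]$. Hence \eqref{exp} holds in $B$, and $x_p\ne0$ there. Taking $\s$ with $b_0(\s)$ a unit, we see that all values of $c$ lie in $x_pB$, and that $c(\tau_{p'})$ is a unit multiple of $x_p$.

Next, $b(\tau_q)c(\tau_{p'})\in x_p^2B$, because $b_0(\tau_q)=0$. So $b(\tau_q)\in x_pB$, and altogether $\rho(\tau_q)\equiv1\pmod{x_p}$. But $y_{p'}\in\p_1$, so $c(\tau_{p'})$ and $x_p$ lie in $\p_1$. The representation is therefore unramified at $q$ modulo $\p_1$. This means that $y_q\in\p_1$, a contradiction.
\end{proof}

\section{Numerical examples}

\begin{example}\label{ex1}
Let $k=4$, $\ell=5$ and $N=66$, with $\e(2)=\e(3)=1$ and $\e(11)=-1$. The numbers $p^2+\e(p)$ are $5$, $10$ and $120$, and the constant term of $E_{4,66}^{(\e)}$ is $-25$. So \eqref{c1} and \eqref{c2} hold.

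By Lemma~\ref{L.coh}(ii) and Kummer theory, $\bar b_0$ cuts out the extension of $\Q(\mu_5)$ generated by a fifth root of $(1+\sqrt5)/2$. This number reduces to $4$ or $8$ modulo $11$, whereas the nonzero fifth powers are $\pm1$. So $b_0(F_{11})$ is a unit. Also $\lambda(2)\equiv2$ and $\lambda(3)\equiv4\pmod5$. The element $u$ of Corollary~\ref{C.three} is thus $(4/3)^2$ up to fifth powers, and $(4/3)^2\equiv3\pmod{11}$. Hence this case is exceptional, and no newform satisfies \eqref{cong}.

On the other hand, Theorem~\ref{T1} gives a newform of level $6$ congruent to $E_{4,6}^{(\e)}$, and it satisfies the level raising condition at $11$ with sign $-1$. So the cuspidal case of the conjecture of \cite{GP} also fails for $\ell=k+1=5$.
\end{example}

\begin{example}\label{ex2}
Let $\ell=3$, let $k\ge4$ be any even weight, and choose $\e$ by (E1). For $q\equiv1\pmod3$, the value $b_0(F_q)$ is a unit exactly when $3$ is not a cube modulo $q$. For the primes $2$ and $5$, the element $u$ is $10$ up to cubes. So in level $10q$ the congruence \eqref{cong} holds for some newform if and only if $3$ or $10$ is a cube modulo $q$. It fails in level $70$, and it holds in level $370$, since $10\equiv7^3\pmod{37}$. It holds in level $2\cdot5\cdot7\cdot11\cdot13$ because (E2) fails.
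\end{example}

\begin{example}\label{ex3}
Let $\ell=2$, $k=4$, $N=105$, and $\e(p)=-1$ for all $p|N$. The constant term is $-192/5$, so \eqref{c1} and \eqref{c2} hold. By the formulas of \cite{Ma}, the new subspace has dimension $12$, the involutions $W_7,W_{15},W_{105}$ have traces $4,-4,4$ on it, and the other $W_d$ with $d>1$ have trace zero. Its $\e$-eigenspace therefore has dimension $(12-4-4-4)/8=0$. So the two conditions are not sufficient for $\ell=2$ either.
\end{example}

\end{document}
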